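\documentclass[a4paper]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nab}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\bM}{{\partial M}}
\newcommand{\Nd}{\slashed{\nabla}}
\newcommand{\Ld}{\slashed{\Delta}}
\newcommand{\gd}{\slashed{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Riem}{\mathrm{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\Vert #1\Vert}
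\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{A spectral proof of the $L^2$-curvature stability\\ of the Euclidean $3$-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Graf. It states that a compact Riemannian $3$-manifold with curvature small in $L^2$, whose boundary has first and second fundamental forms close in $H^{1/2}$, admits global harmonic coordinates onto the unit ball, and that the metric is Euclidean up to an error linear in these two quantities. We build the coordinates from the first three non-constant eigenfunctions of the boundary. The optimal $H^2$ bound then follows from one integral identity for $1$-forms and from Hersch's eigenvalue inequality. No effective uniformisation theorem is needed. We also prove the higher order estimates in full.
\end{abstract}

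\section{Introduction}
Throughout, $(M,g)$ is a smooth, compact, connected, oriented Riemannian $3$-manifold with non-empty boundary. Its Levi-Civita connection is $\nab$ and its curvature tensor is $\Riem$. The boundary has outward unit normal $N$, induced metric $\gd$, connection $\Nd$, Laplacian $\Ld$ and second fundamental form $\theta(Y,Z)=g(\nab_YN,Z)$. The norms $H^n(M)$ are defined with $g$ and $\nab$. A tensor on $\bM$ is viewed as a tensor of $M$ along $\bM$ which vanishes on $N$. As in~\cite{Gra25}, we set
\begin{align*}
\norm{F}_{H^{1/2}(\bM)}&:=\inf\big\{\norm{\widetilde F}_{H^1(M)}:\ \widetilde F\text{ smooth},\ \widetilde F=F\text{ along }\bM\big\},\\
\norm{F}_{H^{n+1/2}(\bM)}&:=\sum_{k=0}^n\norm{\Nd^kF}_{H^{1/2}(\bM)}.
\end{align*}
We write $\overline f$ for the mean of $f$ over $\bM$, and $c_{\mathrm{Sob}}$ for the best constant in
\begin{equation}\label{eq:sob}
\norm{f-\overline f}_{L^6(M)}\leq c_{\mathrm{Sob}}\norm{\nab f}_{L^2(M)}.
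\end{equation}

Our purpose is to give a simpler proof of the main theorem of~\cite{Gra25}.

\begin{theorem}[Graf]\label{thm:main}
For every $\Lambda>0$ there is $\ep^0=\ep^0(\Lambda)>0$ with the following property. Suppose that $0<\ep<\ep^0$, that
\begin{equation}\label{eq:hyp1}
|M|,\ \frac1{|\bM|},\ c_{\mathrm{Sob}},\ \norm{N}_{H^{1/2}(\bM)}\leq\Lambda,
\end{equation}
and that
\begin{equation}\label{eq:hyp2}
\norm{\Riem}_{L^2(M)}\leq\ep,\qquad\norm{\theta-\gd}_{H^{1/2}(\bM)}\leq\ep.
\end{equation}
Then:
\begin{itemize}
\item There is a diffeomorphism $\Phi=(x^1,x^2,x^3)$ from $M$ onto the closed unit ball $\BB^3$ whose components are harmonic functions. It restricts to a diffeomorphism from $\bM$ onto $\SSS^2$.
\item The components of $g$ in these coordinates satisfy
\begin{equation}\label{eq:main}
\norm{g_{ij}-\delta_{ij}}_{H^2(M)}+\norm{g_{ij}-\delta_{ij}}_{L^\infty(M)}\les_\Lambda\ep.
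\end{equation}
\item For every integer $n\geq0$,
\begin{equation}\label{eq:mainhigh}
\norm{g_{ij}-\delta_{ij}}_{H^{n+2}(M)}\les_{\Lambda,n}E_n:=\norm{\Riem}_{H^n(M)}+\norm{\theta-\gd}_{H^{n+1/2}(\bM)}.
\end{equation}
\end{itemize}
\end{theorem}

\paragraph{Notations.}
From now on~\eqref{eq:hyp1} and~\eqref{eq:hyp2} are in force, and $\ep$ is small in terms of $\Lambda$. Constants $C$, and those implicit in $\les$ and $O(\cdot)$, depend only on $\Lambda$. In Section~\ref{sec:high} they may also depend on $n$. Norms are taken over $M$ unless another domain is shown. Repeated indices are summed. Indices $a,b,c$ refer to an orthonormal frame $(e_1,e_2)$ of $\bM$ such that $(e_1,e_2,N)$ is positively oriented. We put $h:=\theta-\gd$, and fix a smooth extension $\Theta$ of $h$ with $\norm{\Theta}_{H^1}\leq2\ep$.

\paragraph{Euclidean heuristic.}
The linear functions on $\BB^3$ are the solutions of
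\begin{equation}\label{eq:model}
\Delta v=0\ \text{ inside},\qquad \Ld v+2v=0\ \text{ on the boundary}.
\end{equation}
One can see without coordinates that such a $v$ has vanishing Hessian. The tensor $A=\nab^2v$ is symmetric, traceless and curl-free. The Bochner formula for $A$ gives
\[
\int_M|\nab A|^2+\int_\bM|A|^2\leq4\int_\bM A_{Na}\Nd_a(A_{NN}).
\]
With $w=N(v)-v$, we have $A_{Na}=\Nd_aw$ because $\theta=\gd$, and $A_{NN}=-2w$ because of~\eqref{eq:model}. The right-hand side is therefore $-8\int_\bM|\Nd w|^2\leq0$, and $A=0$.

Under the hypotheses of the theorem, the same computation gives $\norm{\nab^2v}_{H^1}\les\ep$ for approximate solutions of~\eqref{eq:model}. This is the regularity and the rate required by~\eqref{eq:main}. It remains to find three approximate solutions, that is, three eigenvalues of $-\Ld$ close to $2$.

\paragraph{Outline of the proof of Theorem~\ref{thm:main}.}
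Section~\ref{sec:func} contains the Sobolev and trace inequalities that we need. In Section~\ref{sec:boch} we prove a Bochner inequality for $1$-forms and use it to carry out the computation above. In Section~\ref{sec:spec} the same inequality bounds the first three non-zero eigenvalues of $\bM$ from below by $2-C\ep$. The Gauss--Bonnet formula and Hersch's inequality then bound them from above by $2+C\ep$. If $u=(u^1,u^2,u^3)$ are corresponding eigenfunctions, $\Phi$ is the harmonic extension of $u/|u|$ (Section~\ref{sec:coord}). Section~\ref{sec:high} treats higher derivatives, and Section~\ref{sec:final} concludes.

\paragraph{Related works.}
Theorem~\ref{thm:main} was proved in~\cite{Gra25}, following a version with stronger hypotheses in~\cite[Theorem 4.4]{Gra20}. Non-quantitative results of this kind were obtained by compactness in~\cite{Kno12,Czi19,CG22}. For an asymptotically flat counterpart, see~\cite{DS26}.

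We borrow from~\cite{Gra25} the harmonic extension $X$ of the normal and its use for trace inequalities, the treatment of the boundary curvature by the Bianchi identity, the idea of extending a map $\bM\to\SSS^2$ harmonically, and the final covering argument. The simplifications are the following.
\begin{itemize}
\item The boundary map in~\cite{Gra25} is conformal. Its conformal factor is controlled by an $H^{-1/2}$ elliptic theory on $\bM$ and by the effective uniformisation theorem of~\cite{KS22}. We use neither, and our boundary map need not be conformal. Only classical uniformisation enters, through Hersch's inequality~\cite{Her70}, which holds for every metric on $\SSS^2$.
\item The central step of~\cite{Gra25} is an $L^2$ bound on $\nab^2\Phi$. It rests on cancellations in the sum of the Bochner formulas for the three components and on a coupled nonlinear estimate. Third derivatives are handled afterwards. Here one linear estimate for a single function (Proposition~\ref{prop:hess}) replaces both steps.
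\item The estimate of~\cite{Gra25} for $\nab X-g$ takes a few lines, because the boundary term vanishes once $\Theta$ is subtracted (Corollary~\ref{cor:X}).
\end{itemize}
The case $n\geq1$ of~\eqref{eq:mainhigh} is only sketched in~\cite{Gra25}. We prove it, with $\ep^0$ independent of $n$ as the statement requires.

Our tools have the following origins. The identity behind Proposition~\ref{prop:boch} is Reilly's formula~\cite{Rei77} in its version for forms, see~\cite{RS11}. For symmetric traceless tensors it is the Hodge system identity of~\cite[Section 4.4]{CK93}. Its boundary term is exploited in a similar way in~\cite{CG22}, for the second fundamental form of a maximal hypersurface. Our lower eigenvalue bound is a perturbation of that of Xia~\cite{Xia97}, which was combined with Hersch's theorem in~\cite{Wan19} to bound the area of a convex boundary. Normalised eigenfunction maps are familiar from eigenvalue pinching for the sphere~\cite{Pet99,Aub05}.

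\section{Functional estimates}\label{sec:func}
The estimates of this section use only~\eqref{eq:hyp1}.

\begin{definition}
As in~\cite{Gra25}, $X$ is the smooth vectorfield solving $\Delta X=0$ in $M$ and $X=N$ on $\bM$, where $\Delta=\tr\nab^2$.
\end{definition}

\begin{lemma}\label{lem:func}
We have $|X|\leq1$, $\norm{\nab X}_{L^2}\leq\Lambda$ and $|\bM|\les1$. For all tensors $F,F'$ and $k=0,1,2$,
\begin{gather}
\norm{F}_{L^6}+\norm{F}_{L^3(\bM)}\les\norm{F}_{H^1}\les\norm{\nab F}_{L^2}+\norm{F}_{L^2(\bM)},\label{eq:H1}\\
\norm{F}_{L^\infty}\les\norm{F}_{H^2},\qquad\norm{F\otimes F'}_{H^k}\les\norm{F}_{H^2}\norm{F'}_{H^k}.\label{eq:H2}
\end{gather}
In particular, $\norm{h}_{L^3(\bM)}\les\ep$.
\end{lemma}

\begin{proof}
Since $\Delta|X|^2=2|\nab X|^2$, the maximum principle gives $|X|\leq1$. Since $X$ minimises the Dirichlet energy among extensions of $N$, we have $\norm{\nab X}_{L^2}\leq\Lambda$. Hence every Lipschitz function $f\geq0$ satisfies
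\begin{equation}\label{eq:trace}
\int_\bM f=\int_M\Div(fX)\les\norm{\nab f}_{L^1}+\norm{f}_{L^2}.
\end{equation}
The choice $f=1$ bounds $|\bM|$. Now take $f=|F|$, so that $|\nab f|\leq|\nab F|$. By~\eqref{eq:sob},
\[
\norm{F}_{L^6}\les\norm{\nab F}_{L^2}+\norm{F}_{L^1(\bM)}.
\]
This gives the second inequality of~\eqref{eq:H1} and, with~\eqref{eq:trace}, the bound $\norm{F}_{L^6}\les\norm{F}_{H^1}$. Applying~\eqref{eq:trace} to $f^3$ gives $\norm{F}^3_{L^3(\bM)}\les\norm{F}_{L^4}^2\norm{\nab F}_{L^2}+\norm{F}_{L^6}^3$, which completes~\eqref{eq:H1}.

The $L^\infty$ bound is the usual Moser iteration. Normalise $f$ by $\norm{f}_{L^6}+\norm{\nab f}_{L^6}=1$. For $p\geq2$,
\[
\norm{f}_{L^{6p}}^p\les\norm{f^p}_{H^1}\leq p\norm{f^{p-1}}_{L^3}\les p\norm{f}_{L^{3p}}^{p-1}.
\]
Thus $m_p:=\max(1,\norm{f}_{L^{3p}})$ satisfies $m_2=1$ and $m_{2p}\leq(Cp)^{1/p}m_p$. Iterating over $p=2,4,8,\dots$ gives $\norm{f}_{L^\infty}\les1$. Therefore $\norm{F}_{L^\infty}\les\norm{F}_{L^6}+\norm{\nab F}_{L^6}\les\norm{F}_{H^2}$. The product estimates follow from the Leibniz rule and H\"older's inequality.
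\end{proof}

\begin{remark}\label{rem:alg}
By~\eqref{eq:H2}, $H^2(M)$ is an algebra. Summing power series, if $\norm{f-1}_{H^2}\les\ep$ then $\norm{f^t-1}_{H^2}\les\ep$ for each fixed $t\in\mathbb R$. Likewise, if a matrix of functions is $O(\ep)$-close to the identity in $H^2$, then so is its inverse.
\end{remark}

\section{Bochner estimates}\label{sec:boch}
In this section we prove one inequality for $1$-forms. We apply it to $\nab X$, and then to the gradient and the Hessian of a harmonic function.

\subsection{The inequality for $1$-forms}
Let $\omega$ be a $1$-form with values in $\mathbb R$ or in $TM$. A $2$-tensor $A$ is regarded as the $TM$-valued $1$-form $A_i=A_{ik}e_k$. In an orthonormal frame $(e_i)$, set
\[
(d\omega)_{ij}:=\nab_i\omega_j-\nab_j\omega_i,\qquad|d\omega|^2:=\sum_{i<j}|(d\omega)_{ij}|^2,\qquad\Div\omega:=\nab_i\omega_i,
\]
and
\[
Q(\omega):=\int_M|\nab\omega|^2+\int_\bM\big(\omega_a\cdot\omega_a+2|\omega_N|^2\big).
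\]
By~\eqref{eq:H1}, $\norm{\omega}_{H^1}^2\les Q(\omega)$.

\begin{proposition}\label{prop:boch}
Every such $\omega$ satisfies
\begin{equation}\label{eq:boch}
(1-C\ep)\,Q(\omega)\leq\norm{d\omega}_{L^2}^2+\norm{\Div\omega}_{L^2}^2+2\int_\bM\omega_a\cdot\nab_a(\omega_N).
\end{equation}
\end{proposition}

\begin{proof}
The vectorfield $W_i:=\omega_j\cdot\nab_j\omega_i-\omega_i\cdot\Div\omega$ has divergence
\[
\Div W=|\nab\omega|^2-|d\omega|^2-|\Div\omega|^2+\omega_j\cdot[\nab_i,\nab_j]\omega_i.
\]
On $\bM$ the normal derivatives cancel, and $W_N=\omega_a\cdot(\nab_a\omega)_N-\omega_N\cdot(\nab_a\omega)_a$. Moreover
\[
(\nab_a\omega)_N=\nab_a(\omega_N)-\theta_{ab}\omega_b,\qquad(\nab_a\omega)_a=\Div_\bM(\omega|_{T\bM})+(\tr\theta)\,\omega_N.
\]
Integrating by parts on $\bM$, we obtain
\[
\int_M\Div W=\int_\bM\Big(2\omega_a\cdot\nab_a(\omega_N)-\theta_{ab}\,\omega_a\cdot\omega_b-(\tr\theta)|\omega_N|^2\Big).
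\]
Insert $\theta=\gd+h$. The terms containing $\Riem$ or $h$ are bounded by a multiple of
\[
\norm{\Riem}_{L^2}\norm{\omega}_{L^4}^2+\norm{h}_{L^3(\bM)}\norm{\omega}^2_{L^3(\bM)}\les\ep\,Q(\omega).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:X}
We have $\norm{\nab X-g}_{H^1}\les\ep$, and hence $\norm{X}_{H^2}\les1$.
\end{corollary}

\begin{proof}
Take $\omega=\nab X-g-\Theta$. On $\bM$ we have $\omega_a=\nab_aN-e_a-h_{ab}e_b=0$, so the last term of~\eqref{eq:boch} vanishes. Also $d\omega=\Riem(\cdot,\cdot)X-d\Theta$ and $\Div\omega=-\Div\Theta$ are $O(\ep)$ in $L^2$. Thus $\norm{\omega}_{H^1}\les\ep$.
\end{proof}

\begin{corollary}\label{cor:grad}
Every harmonic function $v$ satisfies
\begin{equation}\label{eq:grad}
(1-C\ep)\,Q(dv)\leq-2\int_\bM N(v)\Ld v,\qquad\norm{dv}_{H^1}\les\norm{\Ld v}_{L^2(\bM)}.
\end{equation}
\end{corollary}

\begin{proof}
The first inequality is~\eqref{eq:boch} for $\omega=dv$. The second follows, since $\norm{N(v)}^2_{L^2(\bM)}\leq Q(dv)$.
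\end{proof}

\subsection{The Hessian of a harmonic function}
The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:hess}
Let $v$ be a harmonic function on $M$ with
\begin{equation}\label{eq:almost}
\norm{v}_{L^2(\bM)}\les1,\qquad\norm{\Ld v+2v}_{H^{1/2}(\bM)}\les\ep.
\end{equation}
Then $\norm{v}_{H^3}\les1$ and
\begin{equation}\label{eq:hess}
\norm{\nab^2v}_{H^1}+\norm{X(v)-v}_{H^2}\les\ep.
\end{equation}
\end{proposition}

Before proving it, we compute the boundary term of~\eqref{eq:boch} for a symmetric traceless tensor.

\begin{lemma}\label{lem:sym}
Let $A$ be a symmetric traceless $2$-tensor. On $\bM$, put $\alpha:=A_{NN}$ and $\xi_a:=A_{Na}$. Then
\begin{equation}\label{eq:sym}
\tfrac14Q(A)\leq C\norm{dA}_{L^2}^2+4\int_\bM\xi\cdot\Nd\alpha,
\end{equation}
and every function $f$ on $\bM$ satisfies
\begin{equation}\label{eq:dual}
\Big|\int_\bM\xi\cdot\Nd f\Big|\les\norm{A}_{H^1}\norm{f}_{H^{1/2}(\bM)}.
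\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the restriction of $A$ to $T\bM$, so that $\tr S=-\alpha$. From $A_N=\alpha N+\xi$ and $\nab_cA_{ab}=\Nd_cS_{ab}+\theta_{ca}\xi_b+\theta_{cb}\xi_a$ we get
\begin{align*}
\nab_a(A_N)&=(\Nd_a\alpha-\theta_{ab}\xi_b)N+(\Nd_a\xi_b+\alpha\theta_{ab})e_b,\\
(dA)_{aba}=\nab_aA_{ba}-\nab_bA_{aa}&=\Nd_aS_{ab}+\Nd_b\alpha+(\tr\theta)\xi_b-\theta_{ab}\xi_a.
\end{align*}
Contract the first line with $A_a=\xi_aN+S_{ab}e_b$, integrate $S_{ab}\Nd_a\xi_b$ by parts, and use the second line:
\begin{equation}\label{eq:bdry}
\int_\bM A_a\cdot\nab_a(A_N)=\int_\bM\Big(2\xi\cdot\Nd\alpha-(dA)_{aba}\xi_b+\big[(\tr\theta)|\xi|^2-2\theta(\xi,\xi)+\alpha\,\theta\cdot S\big]\Big).
\end{equation}
The square bracket equals $-\alpha^2+O(|h||A|^2)$, so its integral is at most $C\ep\norm{A}^2_{H^1}$.

Next consider the cross product $V:=X\times A(X)$. By Corollary~\ref{cor:X} and~\eqref{eq:H2}, $\norm{V}_{H^1}\les\norm{A}_{H^1}$. On $\bM$ we have $V=\xi_1e_2-\xi_2e_1$, and therefore
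\[
\xi\cdot\Nd f=(df\wedge V^\flat)(e_1,e_2),\qquad-(dA)_{aba}\xi_b=(dA)(e_1,e_2)\cdot V.
\]
For any extension $\widetilde f$ of $f$, Stokes' formula gives $\int_\bM\xi\cdot\Nd f=-\int_Md\widetilde f\wedge dV^\flat$. This proves~\eqref{eq:dual}. Now apply Stokes' formula to the real $2$-form $dA\cdot V$. The covariant exterior derivative of $dA$ is $\Riem\wedge A$, so
\[
\Big|\int_\bM(dA)_{aba}\xi_b\Big|\les\int_M\big(|\Riem||A||V|+|dA||\nab V|\big)\les\ep\norm{A}_{H^1}^2+\norm{dA}_{L^2}\norm{A}_{H^1}.
\]
Finally, $(\Div A)_k=(dA)_{iki}$ because $A$ is symmetric and traceless. Inserting these facts and~\eqref{eq:bdry} in~\eqref{eq:boch}, and using Young's inequality, we obtain~\eqref{eq:sym}.
\end{proof}

For use in Section~\ref{sec:high}, we note that every symmetric $2$-tensor $A$ satisfies
\begin{equation}\label{eq:ell}
\norm{A}_{H^1}\les\norm{dA}_{L^2}+\norm{\tr A}_{H^1}+\norm{A_{NN}}_{H^{1/2}(\bM)}.
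\end{equation}
This is Lemma~\ref{lem:sym} for the traceless part of $A$, with $f=\alpha$.

\begin{proof}[Proof of Proposition~\ref{prop:hess}]
Put $A:=\nab^2v$, $w:=X(v)-v$ and $\kappa:=\ep(1+\norm{A}_{H^1})$. By~\eqref{eq:almost}, \eqref{eq:grad} and~\eqref{eq:H1}, we have $\norm{v}_{H^2}\les1$. Hence $\norm{v}_{H^3}\les1+\norm{A}_{H^1}$. On $\bM$, the equation $\Delta v=0$ reads $\alpha=-\Ld v-(\tr\theta)N(v)$, that is,
\begin{equation}\label{eq:alpha}
\alpha=-2w-f,\qquad f:=\Ld v+2v+(\tr\Theta)X(v).
\end{equation}
In $M$ we have $|dA|\les|\Riem||dv|$ and $\nab_iw=A_{ij}X_j+(\nab X-g)_{ij}\nab_jv$. Corollary~\ref{cor:X} and~\eqref{eq:H2} therefore give
\begin{equation}\label{eq:errors}
\norm{dA}_{L^2}+\norm{f}_{H^{1/2}(\bM)}+\norm{dw-A(X,\cdot)}_{H^1}\les\kappa.
\end{equation}
In particular, $\norm{\Nd w-\xi}_{L^2(\bM)}\les\kappa$. Using~\eqref{eq:alpha} and~\eqref{eq:dual},
\[
\int_\bM\xi\cdot\Nd\alpha=-2\int_\bM\xi\cdot\Nd w-\int_\bM\xi\cdot\Nd f\leq-2\int_\bM|\xi|^2+C\kappa\norm{A}_{H^1}.
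\]
We drop the negative term. Then~\eqref{eq:sym} yields $\norm{A}_{H^1}\les\kappa$, and so $\norm{A}_{H^1}\les\ep$ for small $\ep$. Now~\eqref{eq:alpha} and~\eqref{eq:errors} give $\norm{dw}_{H^1}+\norm{w}_{L^2(\bM)}\les\ep$, and~\eqref{eq:H1} gives $\norm{w}_{H^2}\les\ep$.
\end{proof}

\begin{corollary}\label{cor:gram}
Let $v^1,v^2,v^3$ be harmonic functions satisfying~\eqref{eq:almost} and $3\,\overline{v^iv^j}=\delta^{ij}+O(\ep)$. Then the Gram matrix $P^{ij}:=\nab v^i\cdot\nab v^j$ is invertible everywhere, and
\[
\norm{P-\mathrm{Id}}_{H^2}+\norm{P^{-1}-\mathrm{Id}}_{H^2}\les\ep.
\]
\end{corollary}

\begin{proof}
Proposition~\ref{prop:hess} and~\eqref{eq:H2} give $\norm{\nab P^{ij}}_{H^1}\les\ep$. In $L^2(\bM)$ we have $\Ld v^j=-2v^j+O(\ep)$ and $N(v^j)=v^j+O(\ep)$. Hence
\[
\overline{P^{ij}}=\overline{N(v^i)N(v^j)}-\overline{v^i\Ld v^j}=3\,\overline{v^iv^j}+O(\ep)=\delta^{ij}+O(\ep).
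\]
We conclude by~\eqref{eq:sob} and Remark~\ref{rem:alg}.
\end{proof}

\section{Spectrum of $\bM$}\label{sec:spec}
In this section we find three functions to which Corollary~\ref{cor:gram} applies. Let $0=\lambda_0\leq\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of $-\Ld$, repeated according to multiplicity.

\begin{proposition}\label{prop:spec}
The boundary is diffeomorphic to $\SSS^2$, and $|\lambda_i-2|\les\ep$ for $i=1,2,3$.
\end{proposition}

The upper bound comes from the following classical result.

\begin{theorem}[Hersch~\cite{Her70}]\label{thm:hersch}
For every smooth Riemannian metric on $\SSS^2$, the first three non-zero eigenvalues of the Laplacian satisfy
\[
\frac1{\lambda_1}+\frac1{\lambda_2}+\frac1{\lambda_3}\geq\frac{3\,\mathrm{Area}}{8\pi}.
\]
\end{theorem}

\begin{remark}
Hersch takes a conformal diffeomorphism onto the round sphere, composed with a M\"obius map so that its three components have mean zero. These components are orthogonal for the Dirichlet form, each has energy $8\pi/3$, and their squares add up to $1$. The variational principle for $\sum1/\lambda_i$ gives the result. No bound on the curvature or on the conformal factor is involved.
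\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
Let $v$ be the harmonic extension of an eigenfunction for $\lambda_1$ with $\overline v=0$. Since $M$ is connected and $v$ is not constant, $Q(dv)>0$. By~\eqref{eq:grad},
\[
(1-C\ep)\,Q(dv)\leq2\lambda_1\int_\bM vN(v)\leq\sqrt{\frac{\lambda_1}2}\int_\bM\big(\lambda_1v^2+2N(v)^2\big)\leq\sqrt{\frac{\lambda_1}2}\,Q(dv).
\]
Thus $\lambda_1\geq2-C\ep$. In particular $\lambda_1>0$, so $\bM$ is connected.

Let $\mathrm G=\mathrm{Ric}-\frac12(\tr\mathrm{Ric})g$ be the Einstein tensor. By the Gauss equation, the curvature of $\bM$ is $\det\theta-\mathrm G_{NN}$. Since $\Div\mathrm G=0$, we have $\int_\bM\mathrm G_{NN}=\int_M\mathrm G\cdot\nab X$. The Gauss--Bonnet formula now gives
\[
2\pi\chi(\bM)=\int_\bM(1+\tr h+\det h)-\int_M\mathrm G\cdot\nab X=|\bM|+O(\ep).
\]
This is positive because $|\bM|\geq1/\Lambda$. So the connected oriented surface $\bM$ is a sphere, and $|\bM|=4\pi+O(\ep)$. Theorem~\ref{thm:hersch} yields
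\[
\frac1{\lambda_3}\geq\frac32-C\ep-\frac2{\lambda_1}\geq\frac12-C\ep.\qedhere
\]
\end{proof}

\section{The harmonic coordinates $x^i$}\label{sec:coord}
In this section we construct $\Phi$ and prove the first two assertions of Theorem~\ref{thm:main}.

\begin{definition}\label{def:coord}
Let $u=(u^1,u^2,u^3)$ be harmonic functions on $M$ whose boundary values satisfy
\[
\Ld u^i=-\lambda_iu^i\ \text{ (no sum)},\qquad3\,\overline{u^iu^j}=\delta^{ij}.
\]
Let $\Phi=(x^1,x^2,x^3)$ be the harmonic functions with $x^i=u^i/|u|$ on $\bM$. Lemma~\ref{lem:norm} below shows that $u$ does not vanish there.
\end{definition}

\begin{proposition}\label{prop:coord}
The map $\Phi$ is a diffeomorphism from $M$ onto $\BB^3$. In the coordinates $x^i$,
\begin{equation}\label{eq:coord}
\norm{g_{ij}-\delta_{ij}}_{H^2}+\norm{u^i-x^i}_{H^3}\les\ep.
\end{equation}
\end{proposition}

The point is that dividing by $|u|$ preserves the hypotheses of Corollary~\ref{cor:gram}.

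\begin{lemma}\label{lem:norm}
We have $|u|=1+O(\ep)$ uniformly on $\bM$. Both $(u^i)$ and $(x^i)$ satisfy the hypotheses of Corollary~\ref{cor:gram}.
\end{lemma}

\begin{proof}
By~\eqref{eq:grad} and~\eqref{eq:H1}, $\norm{u^i}_{H^1}\les1$. Hence $\norm{\Ld u^i+2u^i}_{H^{1/2}(\bM)}\les|2-\lambda_i|\les\ep$, which settles the case of $(u^i)$.

Write $\OO(t)$ for a tensor along $\bM$ that has an extension of $H^2(M)$-norm $\les t$. By~\eqref{eq:H2}, $\OO(t)\OO(t')=\OO(tt')$, and $\OO(t)$ is $O(t)$ both uniformly and in $H^{1/2}(\bM)$. By Corollary~\ref{cor:X} and Proposition~\ref{prop:hess}, the tensors $N$, $\gd$, $u^i$ and $\Nd u^i$ are $\OO(1)$, and $N(u^i)=u^i+\OO(\ep)$. If $P$ is the Gram matrix of $(u^i)$, then $g=(P^{-1})_{ij}\,du^i\otimes du^j$. Corollary~\ref{cor:gram} thus gives
\[
\sum_jdu^j\otimes du^j=g+\OO(\ep).
\]
Take the normal component, the mixed component and the tangential trace of this identity. With $q:=|u|^2$, they give in turn
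\begin{equation}\label{eq:q}
q=1+\OO(\ep),\qquad\Nd q=2\sum_ju^j\Nd u^j=\OO(\ep),\qquad\Ld q=2\sum_j\big(|\Nd u^j|^2-\lambda_j(u^j)^2\big)=\OO(\ep).
\end{equation}
By Remark~\ref{rem:alg}, $x^i=q^{-1/2}u^i=u^i+\OO(\ep)$ on $\bM$. The chain rule gives
\begin{equation}\label{eq:Ldx}
\Ld x^i=-\lambda_ix^i-q^{-3/2}\Nd q\cdot\Nd u^i+\Big(\tfrac34q^{-5/2}|\Nd q|^2-\tfrac12q^{-3/2}\Ld q\Big)u^i.
\end{equation}
Therefore $\Ld x^i+2x^i=\OO(\ep)$, which settles the case of $(x^i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coord}]
By Corollary~\ref{cor:gram}, $d\Phi$ is invertible everywhere. We have $\Delta|\Phi|^2=2|d\Phi|^2>0$, and $|\Phi|=1$ on $\bM$. So $|\Phi|<1$ in the interior. Thus $\Phi:M\to\BB^3$ maps interior to interior and boundary to boundary, and it is a local diffeomorphism of manifolds with boundary. Since $M$ is compact, $\Phi$ is a covering map. Since $M$ is connected and $\BB^3$ is simply connected, $\Phi$ is a diffeomorphism.

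The matrix $(g_{ij})$ is the inverse of the Gram matrix of $(x^i)$, so its bound is that of Corollary~\ref{cor:gram}. On $\bM$, both $u^i-x^i$ and $\Ld(u^i-x^i)$ are $O(\ep)$. Hence $\norm{u^i-x^i}_{H^1}\les\ep$ by~\eqref{eq:grad} and~\eqref{eq:H1}. The Hessians of $u^i$ and $x^i$ are $O(\ep)$ in $H^1$ by~\eqref{eq:hess}, and~\eqref{eq:coord} follows.
\end{proof}

\section{Higher order estimates}\label{sec:high}
This section proves the following estimate. No smallness condition depending on $n$ is used.

\begin{proposition}\label{prop:high}
For every $n\geq1$, we have $\norm{g_{ij}-\delta_{ij}}_{H^{n+2}}\les E_n+\ep$.
\end{proposition}

We will apply~\eqref{eq:ell} to tangential derivatives of $\nab^2x^i$ and $\nab^2u^i$, and absorb all commutators by interpolation. The proof is given at the end of the section, after three lemmas.

Identify $M$ with $\BB^3$ by $\Phi$. Indices $i,j,k,l$ now refer to Cartesian components. For real $s\geq0$, let $\norm{F}_s$ be the Euclidean $H^s(\BB^3)$-norm of the components of $F$. We use the standard embedding, interpolation and trace theorems for these spaces. By~\eqref{eq:coord}, $g_{ij}$ is uniformly close to $\delta_{ij}$, and the Christoffel symbols $\Gamma$ are bounded in $L^6$. By H\"older's and Sobolev's inequalities, the covariant and Euclidean norms are then equivalent in $H^1$ for tensors, and in $H^2$ for functions. It follows that $\norm{\Gamma}_1\les\ep$, so they are equivalent in $H^2$ for tensors as well. Also, $H^{1/2}(\bM)$ is equivalent to the usual $H^{1/2}(\SSS^2)$-norm of the components.

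Let $\eta$ be the \emph{Euclidean} harmonic extension of $\tr h$ to $\BB^3$, and set
\[
U:=\big(g_{ij}-\delta_{ij},\ u^i-x^i,\ \pr_j(u^i-x^i),\ \lambda_i-2\big),\qquad D_s:=\norm{U}_s+\norm{\eta}_{s-1}+\norm{\Riem}_{s-2}\quad(s\geq2).
\]
By~\eqref{eq:hyp2} and Propositions~\ref{prop:spec} and~\ref{prop:coord}, we have $D_2\les\ep$. In particular, we may assume $|U|\leq\frac1{10}$.

\begin{definition}
A \emph{coefficient} $\varphi=\varphi(x,U)$ is a smooth function on $\BB^3\times\{|U|\leq\frac1{10}\}$ that does not depend on $(M,g)$. A \emph{factor of weight} $k\geq1$ is a component of $\pr^kU$, of $\pr^{k-1}\eta$ or, if $k\geq2$, of $\pr^{k-2}\Riem$. We write $\PP_\ell$ for any finite sum of terms
\[
\varphi(x,U)\,T_1\cdots T_p,
\]
where the $T_r$ are factors of total weight at most $\ell$, and $\varphi(x,0)=0$ if $p=0$. For $\ell\geq1$, we write $\LL_\ell$ (``lower order'') for such a sum in which no single factor has weight $\ell$.
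\end{definition}

Coefficients defined only for $x\in\SSS^2$ are extended to $\BB^3$ with a radial cut-off. We suppress indices and finite sums in expressions such as $\varphi\,\pr^n\Riem$. The definition and the chain rule give
\begin{equation}\label{eq:rules}
\pr\PP_\ell\subset\PP_{\ell+1},\qquad\pr\LL_\ell\subset\LL_{\ell+1},\qquad\PP_\ell\subset\LL_{\ell+1},\qquad\PP_k\PP_\ell\subset\LL_{k+\ell}\ \text{ if }k,\ell\geq1.
\end{equation}

\begin{lemma}\label{lem:lot}
We have $\norm{\LL_{n+2}}_0+\norm{\LL_{n+1}}_1\les\rho$, where $\rho:=D_2^{\frac1{2n}}D_{n+2}^{1-\frac1{2n}}$.
\end{lemma}

\begin{proof}
Put $m=n+2\geq3$. By~\eqref{eq:rules}, it suffices to bound one term of $\LL_m$ in $L^2$. If $p=0$, its norm is $\les D_2\les\rho$. Otherwise let $k_r\in[1,m-1]$ be the weight of $T_r$, and set
\[
s_r:=k_r+\frac32-\frac{3k_r}{2m}\in\Big[2,\,m-\frac12\Big],\qquad\tau_r:=\frac{s_r-2}n.
\]
Sobolev embedding and interpolation give $\norm{T_r}_{L^{2m/k_r}}\les D_{s_r}\les D_2^{1-\tau_r}D_m^{\tau_r}$. The sum $\tau=\sum\tau_r$ is at most $1-\frac1{2n}$. For $p=1$ this follows from $s_1\leq m-\frac12$. For $p\geq2$ it follows from $\sum(s_r-2)\leq m-\frac32-\frac p2$. Since $\sum k_r\leq m$, H\"older's inequality bounds the term by a multiple of $D_2^{p-\tau}D_m^\tau$. This is $\les\rho$, because $D_2\les\min(1,D_m)$.
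\end{proof}

We will differentiate along the vectorfields $Y_i:=\pr_i-x^ix^j\pr_j$. They are tangent to $\SSS^2$, and at every point $x\in\BB^3$,
\begin{equation}\label{eq:span}
Z=Z^iY_i\quad\text{whenever }Z^ix^i=0.
\end{equation}
We write $Y^k$ for any composition of $k$ of them, acting on Cartesian components.

\begin{lemma}\label{lem:data}
We have $\norm{\Riem}_n+\norm{\eta}_{n+1}\les E_n+\rho$.
\end{lemma}

\begin{proof}
Since $\Gamma=\PP_1$, induction gives $\nab^n\Riem=\pr^n\Riem+\LL_{n+2}$. Lower derivatives of $\Riem$ are themselves of the form $\LL_{n+2}$. So Lemma~\ref{lem:lot} gives the bound on $\Riem$.

On $\bM$, \eqref{eq:span} shows that $\Nd_{Y_i}Y_j$ is a combination of the $Y_k$ with multipliers of the form $\varphi+\PP_1$. By induction and~\eqref{eq:rules},
\[
(\Nd^n\tr h)(Y_{i_1},\dots,Y_{i_n})=Y_{i_1}\cdots Y_{i_n}\eta+\LL_{n+1}\quad\text{on }\bM.
\]
The left-hand side is $O(E_n)$ in $H^{1/2}$. Also $Y^k\eta=\LL_{n+1}$ for $k<n$. The standard estimate for the Euclidean Dirichlet problem now gives
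\[
\norm{\eta}_{n+1}\les\norm{\eta}_{H^{n+1/2}(\SSS^2)}\les\sum_{k\leq n}\norm{Y^k\eta}_{H^{1/2}(\SSS^2)}\les E_n+\rho.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:highhess}
If $v$ is one of the six functions $x^i,u^i$, then $\norm{\nab^2v}_{n+1}\les E_n+\rho$.
\end{lemma}

\begin{proof}
The components of $\pr v$ and of $N$ are coefficients, and $A:=\nab^2v=\pr^2v-\Gamma\pr v$ is of the form $\PP_1$. We claim that
\begin{equation}\label{eq:system}
\pr_iA_{jk}-\pr_jA_{ik}=\varphi\,\Riem+\LL_2,\qquad g^{jk}A_{jk}=0,\qquad A_{NN}=\varphi\,\eta+\PP_0\ \text{ on }\bM.
\end{equation}
The first two equations are the Ricci identity and $\Delta v=0$. For the third, write
\[
A_{NN}=-\eta N(v)-\big(\Ld v+2N(v)\big).
\]
By Definition~\ref{def:coord}, \eqref{eq:Ldx} and the formulas for $\Nd q$ and $\Ld q$ in~\eqref{eq:q}, the last bracket is a smooth function of $(x,U)$. At $U=0$ it takes its value for the Euclidean ball, which is $-2x^i+2x^i=0$. This proves the claim.

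\emph{Tangential derivatives.} Let $A'$ be the symmetric tensor with components $Y^n(A_{jk})$. Applying $Y^n$ to~\eqref{eq:system} and using~\eqref{eq:rules}, we find
\[
dA'=\varphi\,\pr^n\Riem+\LL_{n+2},\qquad\tr A'=\LL_{n+1},\qquad A'_{NN}=\varphi\,\pr^n\eta+\LL_{n+1}\ \text{ on }\bM.
\]
Moreover $\pr(\varphi\,\pr^n\eta)=\varphi\,\pr^{n+1}\eta+\LL_{n+2}$. Hence~\eqref{eq:ell} and Lemmas~\ref{lem:lot} and~\ref{lem:data} give
\begin{equation}\label{eq:tang}
\norm{Y^nA}_1\les E_n+\rho.
\end{equation}

\emph{Remaining derivatives.} Consider the array $\pr^{n+1}A$, which has $n+3$ indices. Differentiating the first two equations of~\eqref{eq:system} shows that it is totally symmetric and $g$-traceless, up to errors $\varphi\,\pr^n\Riem+\LL_{n+2}$. At a point $x$, choose a Euclidean orthonormal basis whose first two vectors are orthogonal to $x$. By symmetry and~\eqref{eq:span}, a component with at most two indices equal to $3$ is a bounded combination of the $Y^{n+1}A_{jk}$ and of such errors. Since $g^{33}\geq\frac12$, the trace relation expresses every other component, up to the same errors, through components with fewer indices equal to $3$. By induction on the number of these indices, we have pointwise
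\[
|\pr^{n+1}A|\les\sum|Y^{n+1}A|+|\pr^n\Riem|+\sum|\LL_{n+2}|.
\]
Lower derivatives of $A$ are of the form $\LL_{n+2}$. We conclude by~\eqref{eq:tang} and Lemmas~\ref{lem:lot} and~\ref{lem:data}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
We have
\[
\Gamma^l_{jk}=-(\nab^2x^l)_{jk},\qquad\pr_kg_{ij}=g_{il}\Gamma^l_{jk}+g_{jl}\Gamma^l_{ik},\qquad\pr^2u^i=\nab^2u^i+\Gamma\,\pr u^i.
\]
Thus $\pr U=\sum_v\varphi\,\nab^2v+\PP_0$, where $v$ runs over the six functions of Lemma~\ref{lem:highhess}. It follows that $\pr^{n+2}U=\sum_v\varphi\,\pr^{n+1}\nab^2v+\LL_{n+2}$, and lower derivatives of $U$ are of the form $\LL_{n+2}$. The three lemmas give
\[
D_{n+2}\les E_n+D_2^{\frac1{2n}}D_{n+2}^{1-\frac1{2n}}.
\]
All our tensors are smooth, so $D_{n+2}$ is finite. Young's inequality yields $D_{n+2}\les E_n+D_2\les E_n+\ep$. Finally, the covariant and Euclidean derivatives of the function $g_{ij}$, of order at most $n+2$, differ by $\LL_{n+2}$. So $\norm{g_{ij}-\delta_{ij}}_{H^{n+2}}\les D_{n+2}$ by Lemma~\ref{lem:lot}.
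\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}
We have imposed finitely many smallness conditions on $\ep$, each depending only on $\Lambda$. They determine $\ep^0$. Proposition~\ref{prop:coord} provides the harmonic diffeomorphism $\Phi$ and, together with~\eqref{eq:H2}, the estimate~\eqref{eq:main}. By Propositions~\ref{prop:coord} and~\ref{prop:high},
\[
\norm{g_{ij}-\delta_{ij}}_{H^{n+2}(M)}\les_{\Lambda,n}E_n+\ep\qquad\text{for all }n\geq0.
\]
The definition of $\Phi$ does not involve $\ep$. We may therefore let $\ep$ decrease to
\[
\max\big(\norm{\Riem}_{L^2(M)},\norm{\theta-\gd}_{H^{1/2}(\bM)}\big)\leq E_n,
\]
which gives~\eqref{eq:mainhigh}. \qed

\end{document}
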